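\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Chromatic difference sequences of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_k(G)$ be the largest number of vertices of a graph $G$ that can be properly colored with $k$ colors. The numbers $\alpha_k-\alpha_{k-1}$ form the chromatic difference sequence of $G$. In 1980 Albertson and Berman described these sequences for $4$-colorable graphs. We describe them up to scaling for every number of colors: an integer sequence has a multiple which comes from a graph if and only if it satisfies an explicit system of averaging inequalities. The sequence itself comes from a graph as soon as the inequalities hold with a margin depending only on its length. Some margin is needed already for eight colors, even if the inequalities are sharpened by integrality. An exact description near the boundary would have to decide the existence of Steiner systems.
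\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph. For $k=0,1,2,\dots$ we denote by $\alpha_k(G)$ the largest size of a union of $k$ independent sets of $G$. If $G$ is $n$-colorable, then the numbers
$$
a_k(G)=\alpha_k(G)-\alpha_{k-1}(G),\qquad k=1,\dots,n,
$$
form its {\em chromatic difference sequence}. We say that $G$ {\em realizes} this sequence. Zeros at the end are allowed, so we always assume $n\ge3$.

The sequence is non-increasing for comparability graphs, by a theorem of Greene and Kleitman~\cite{GK}, and for their complements, by a theorem of Greene~\cite{G}. It has also been studied for graph products~\cite{Z} and in connection with the Latin tableau conjecture~\cite{CT}. For a general graph it need not be monotone.

Which sequences are realized by graphs? This problem goes back to Albertson and Berman~\cite{AB}, who solved it for $n\le4$. We know of no earlier description for general $n$, even up to a scalar factor.

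For a real sequence $a=(a_1,\dots,a_n)$ we write $s_0=0$, $s_k=a_1+\dots+a_k$, and
$$
\Delta_{j,l,k}(a)=s_l-s_j-\frac{l-j}{k}\,(s_k-s_j).
$$
We call $a$ {\em admissible} if $a_n\ge0$ and
\begin{equation}\label{adm}
\Delta_{j,l,k}(a)\ge0\qquad\text{for all }0\le j<l<k\le n.
\end{equation}
Every realizable sequence is admissible. This is elementary, and we claim no novelty for it: counting conditions of this kind go back to~\cite{AB} and, for submodular functions, to~\cite{NWF}. Our subject is the converse.

In Theorem~\ref{cone} we prove that $n!\,a$ is realizable for every admissible integer sequence $a$. Hence the chromatic difference sequences generate exactly the cone of admissible sequences, and no further homogeneous inequality holds between the numbers $\alpha_k$. All the graphs needed are blow-ups of a single graph $W_n$.

Next we remove the scalar factor. By Theorem~\ref{approx}, every admissible integer sequence with sum $N$ is realized by a graph on $N$ vertices up to an error of at most $\min\{3\,n!,\,2n^4N^{2/3}\}$ in each $\alpha_k$. By Theorem~\ref{exact}, it is realized exactly if (\ref{adm}) holds with a margin $n^2$ times as large. For fixed $n$ this covers all but a proportion $O(1/N)$ of the admissible sequences with sum $N$.

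We do not classify the remaining sequences, which lie within a bounded distance of the boundary of the cone. In Section~\ref{boundary} we show that the problem changes its nature there. Theorem~\ref{eight} gives a non-realizable sequence of length eight which satisfies even the integer sharpening of (\ref{adm}). In Theorem~\ref{steiner} we express the existence of a Steiner system by conditions on six of the numbers $\alpha_k$.

\section{Averaging inequalities}

Suppose that $R$ objects are distributed among $k$ boxes, where $R=qk+\rho$ and $0\le\rho<k$. Then the $i$ fullest boxes contain at least
$$
T(R,k,i)=iq+\min\{i,\rho\}\ \ge\ iR/k
$$
objects. The function $T$ is non-decreasing in $R$.

\begin{remark}\label{nec}
If $a$ is realizable, then
\begin{equation}\label{round}
s_l-s_j\ge T(s_k-s_j,\,k,\,l-j)\qquad\text{for all }0\le j<l<k\le n.
\end{equation}
In particular, $a$ is admissible.
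\end{remark}

\begin{proof}
Let $U$ be a union of $j$ independent sets with $|U|=s_j$. Let $B_1,\dots,B_k$ be disjoint independent sets of total size $s_k$. The sets $B_h\setminus U$ contain at least $s_k-s_j$ vertices in all. We add the $l-j$ largest of them to $U$.
\end{proof}

For the triple $(m-1,m,m+1)$, condition (\ref{adm}) reads $ma_m\ge a_{m+1}$. Thus all terms of an admissible sequence are non-negative.

\begin{example}\label{cliques}
Chromatic difference sequences add up under disjoint unions of graphs, and the complete graph $K_m$ realizes the sequence of $m$ ones followed by zeros. Hence every non-increasing sequence of $n$ non-negative integers is realized by a disjoint union of cliques of size at most $n$.
\end{example}

\begin{example}
Take a triangle, and for each of its edges add a new vertex adjacent to both ends of this edge. The resulting graph has $\alpha_1=3$, $\alpha_2=4$ and $\alpha_3=6$. It realizes $(3,1,2)$, with $\Delta_{0,2,3}=\Delta_{1,2,3}=0$.
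\end{example}

The inequalities (\ref{adm}) can be iterated.

\begin{lemma}\label{iter}
Let $a$ be admissible. Let $i_1,\dots,i_n$ be integers with $0\le i_h\le h$ and $l=i_1+\dots+i_n\le n$. Then
$$
\sum_{m=1}^n a_m\Bigl(1-\prod_{h=m}^n\bigl(1-i_h/h\bigr)\Bigr)\le s_l.
$$
\end{lemma}

\begin{proof}
Let $c_k$ be the left-hand side with $n$ replaced by $k$, and let $c_0=0$. Then $c_k\le s_k$ and
$$
c_k=\Bigl(1-\frac{i_k}k\Bigr)c_{k-1}+\frac{i_k}k\,s_k.
$$
We put $l_k=i_1+\dots+i_k$ and show by induction that $c_k\le s_{l_k}$. The step is clear if $i_k=0$ or $l_k\ge k$. Otherwise $j=l_{k-1}$ satisfies $j<l_k<k$, and by (\ref{adm})
$$
c_k\le\Bigl(1-\frac{i_k}k\Bigr)s_j+\frac{i_k}k\,s_k
=s_j+\frac{l_k-j}k\,(s_k-s_j)\le s_{l_k}.
$$
\end{proof}

\section{A universal graph}

\begin{construction}
For $1\le m\le n$, let the {\em level} $L_m$ be the set of all words
$$
x=(x_m,x_{m+1},\dots,x_n),\qquad x_k\in\{1,\dots,k\}.
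$$
The graph $W_n$ has the vertex set $V=L_1\cup\dots\cup L_n$. Two words are adjacent if they differ in every coordinate which they both have. For $k>m$, the word $(x_k,\dots,x_n)\in L_k$ is called a {\em tail} of $x$.

We define a measure $\mu$ on $V$ and, for a given admissible sequence $a$, a weight $w$ by
$$
\mu(x)=\frac1{|L_m|}=\frac{(m-1)!}{n!},\qquad w(x)=a_m\,\mu(x),\qquad x\in L_m.
$$
\end{construction}

Note that $\mu(V)=n$ and $|V|<e\,n!$.

For $c\in\{1,\dots,k\}$, the words of $L_1\cup\dots\cup L_k$ with $x_k=c$ form an independent set. Hence
\begin{equation}\label{lower}
L_1\cup\dots\cup L_k\ \text{ is a union of $k$ independent sets.}
\end{equation}
This union has weight $s_k$. The graph $W_n$ has many other maximal independent sets, and we have to show that no $k$ of them do better.

We do so by averaging over a random clique, as in the no-homomorphism lemma of Albertson and Collins~\cite{AC}. A distribution of cliques fixed in advance can only give a bound which is concave in $k$. We therefore let the clique depend on the set being estimated. The masses $p_k$ below compensate for this dependence, in the manner of Knuth's estimator for the size of a tree~\cite{Kn}.

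\begin{lemma}\label{clique}
Let $a$ be admissible. For every set $C\subset V$ there is a random clique $K\subset C$ of $W_n$, possibly empty, such that
\begin{enumerate}
\item[{\rm(i)}] $w(C)\le\E\,s_{|K|}$;
\item[{\rm(ii)}] $\Prob(x,y\in K)\le n^3\mu(x)\mu(y)$ for all adjacent $x,y\in V$.
\end{enumerate}
\end{lemma}

Since $W_n$ is $n$-colorable, $|K|\le n$ and $s_{|K|}$ is defined.

\begin{proof}
1. We construct random cliques $Q_k\subset L_k$ for $k=n,n-1,\dots,1$, starting with $Q_n=L_n$. We write
$$
r_k=|Q_k|,\qquad d_k=|Q_k\cap C|.
$$
Suppose that $Q_k$ has been chosen and $k\ge2$. We select a uniformly random subset of $Q_k\setminus C$ of size
$$
r_{k-1}=\min\{r_k-d_k,\ k-1\}.
$$
We extend the selected words by a coordinate $x_{k-1}$, using a uniformly random injection of this subset into $\{1,\dots,k-1\}$. The extended words form $Q_{k-1}$. They still differ from each other in every coordinate.

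We put
$$
K=C\cap(Q_1\cup\dots\cup Q_n).
$$
This is a clique. Indeed, let $x\in Q_k\cap C$ and $y\in Q_m$ with $m<k$. The tail of $y$ in $L_k$ belongs to $Q_k\setminus C$. It is therefore distinct from $x$, and so differs from $x$ in every coordinate. Clearly, $|K|=d_1+\dots+d_n$.

2. We call an index $k$ {\em full} if $r_k=k$; in particular, $n$ is full. We set $u_{n+1}=1$ and define for $k=n,\dots,1$
$$
p_k=\begin{cases}u_{k+1}/k&\text{if $k$ is full},\\ p_{k+1}&\text{otherwise},\end{cases}
\qquad\qquad u_k=p_k(r_k-d_k).
$$
If $k-1$ is not full, then $r_{k-1}=r_k-d_k$. Thus in both cases
\begin{equation}\label{mass}
p_{k-1}r_{k-1}=p_k(r_k-d_k).
\end{equation}
The numbers $r_{k-1}$ and $p_{k-1}$ are determined by $Q_n,\dots,Q_k$.

We call a word {\em reachable} if none of its tails lies in $C$. Only reachable words occur in the cliques $Q_m$. We claim that
\begin{equation}\label{unbiased}
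\E\bigl(p_m\mathbf 1_{\{x\in Q_m\}}\bigr)=\mu(x)\qquad\text{for every reachable }x\in L_m.
\end{equation}
For $m=n$ both sides equal $1/n$. Let $x\in L_{k-1}$ be reachable, and let $y$ be its tail in $L_k$. Then $y$ is reachable and $y\notin C$. We condition on $Q_n,\dots,Q_k$. If $y\notin Q_k$, then $x\notin Q_{k-1}$. If $y\in Q_k$, then $x\in Q_{k-1}$ with probability
$$
\frac{r_{k-1}}{r_k-d_k}\cdot\frac1{k-1}.
$$
By (\ref{mass}) and downward induction,
$$
\E\bigl(p_{k-1}\mathbf 1_{\{x\in Q_{k-1}\}}\bigr)
=\frac1{k-1}\,\E\bigl(p_k\mathbf 1_{\{y\in Q_k\}}\bigr)=\frac{\mu(y)}{k-1}=\mu(x).
$$

Summing (\ref{unbiased}) over the reachable words of $L_m\setminus C$, we obtain $\E\,u_m\le1-\mu(C\cap L_m)$. Consequently,
\begin{equation}\label{wC}
w(C)\le\E\sum_{m=1}^na_m(1-u_m).
\end{equation}

3. Now we fix an outcome of the random construction. We divide $\{1,\dots,n\}$ into intervals, each consisting of a full index $k$ and the run of non-full indices immediately below it. For a full $k$, let $i_k$ be the sum of the $d_m$ over its interval. For the other indices let $i_m=0$. Then $i_1+\dots+i_n=|K|$.

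If $m$ lies in the interval of $k$, then
$$
p_m=u_{k+1}/k,\qquad r_m-d_m=k-(d_m+\dots+d_k)\ge0.
$$
It follows that $0\le i_k\le k$ and $u_m\ge u_{k+1}(1-i_k/k)$. Going down through the intervals, we get
$$
u_m\ge\prod_{h=m}^n(1-i_h/h),\qquad m=1,\dots,n.
$$
By Lemma~\ref{iter}, the sum in (\ref{wC}) is at most $s_{|K|}$. This proves (i).

4. Let $x\in L_k$ and $y\in L_m$ be adjacent, with $m\le k$. Then $k\ge2$, since $x_k\ne y_k$. For both words to occur, their tails must be extended correctly at each step. Given the past, this has probability at most $1/(h(h-1))$ for a coordinate $h$ with $k\le h<n$, and at most $1/h$ for a coordinate $h$ with $m\le h<k$. Hence
$$
\Prob(x,y\in K)\le\prod_{h=k}^{n-1}\frac1{h(h-1)}\prod_{h=m}^{k-1}\frac1h
=n^2\,\frac{n-1}{k-1}\,\mu(x)\mu(y),
$$
which gives (ii).
\end{proof}

A union of $l$ independent sets contains no clique with more than $l$ vertices. Thus Lemma~\ref{clique}(i) shows that for $l\le n$
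\begin{equation}\label{upper}
w(C)\le s_l\quad\text{whenever $C$ is a union of $l$ independent sets of $W_n$.}
\end{equation}

A {\em blow-up} of $W_n$ is obtained by replacing each word with a number, possibly zero, of copies. Two copies are adjacent if and only if their words are. The words of an independent set of a blow-up form an independent set of $W_n$.

\begin{theorem}\label{cone}
For an integer sequence $a=(a_1,\dots,a_n)$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] some positive multiple of $a$ is realizable;
\item[{\rm(ii)}] $a$ is admissible;
\item[{\rm(iii)}] $n!\,a$ is realized by a blow-up of $W_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Remark~\ref{nec} shows that (i) implies (ii), and (iii) clearly implies (i).

Assume (ii). We replace each word $x\in L_m$ with $n!\,w(x)=(m-1)!\,a_m$ copies. By (\ref{lower}), the resulting graph is $n$-colorable and has $\alpha_l\ge n!\,s_l$ for all $l\le n$. By (\ref{upper}), it has $\alpha_l\le n!\,s_l$.
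\end{proof}

The same cone answers the corresponding question for maximum coverage and for submodular maximization.

\begin{remark}
A real sequence $a$ is admissible if and only if there is a monotone submodular function $F$ on the subsets of a finite set, with $F(\emptyset)=0$, such that $s_k=\max_{|S|\le k}F(S)$ for $k=1,\dots,n$. One can take for $F$ a weighted coverage function.
\end{remark}

\begin{proof}
Let $A$ and $B$ be optimal for $j$ and $k$, respectively. We add the elements of $B$ to $A$ greedily. There are at most $k$ gains, they are non-increasing, and their sum is at least $s_k-s_j$. Stopping after at most $l-j$ steps gives (\ref{adm}).

Conversely, for a family $S$ of independent sets of $W_n$, let $F(S)$ be the weight of its union, and apply (\ref{lower}) and (\ref{upper}).
\end{proof}

\section{Exact realization}

We first realize a sequence approximately and then correct the error. Let
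$$
E(n,N)=\min\{3\,n!,\ 2n^4N^{2/3}\}.
$$
The first bound does not depend on $N$. The second one remains useful when $n$ grows like a small power of $N$.

\begin{theorem}\label{approx}
For every admissible integer sequence $a=(a_1,\dots,a_n)$ with sum $N$ there is an $n$-colorable graph $G$ on $N$ vertices such that
$$
s_l\le\alpha_l(G)\le s_l+E(n,N),\qquad l=1,\dots,n.
$$
\end{theorem}

\begin{proof}
We may assume $N\ge1$. We take for $G$ a blow-up of $W_n$ with exactly $a_m$ vertices over the level $L_m$. By (\ref{lower}), it is $n$-colorable and $\alpha_l(G)\ge s_l$. For each of the two upper bounds we distribute the vertices in a different way.

1. We give each word $x$ either $\lfloor w(x)\rfloor$ or $\lceil w(x)\rceil$ copies, keeping the total of each level. Then at most $w(C)+|V|$ vertices lie over any set $C\subset V$. By (\ref{upper}), $\alpha_l(G)\le s_l+3\,n!$.

2. Alternatively, we choose $a_m$ words of $L_m$ uniformly at random, all $N$ choices being independent. Let $\mathcal F$ be the family given by Lemma~\ref{cont} of the Appendix for $\delta=N^{-1/3}/n$.

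Consider a union $C=C_1\cup\dots\cup C_l$ of $l\le n$ members of $\mathcal F$, and let $K\subset C$ be the random clique of Lemma~\ref{clique}. If $|K|>l$, then some $C_i$ contains two vertices of $K$. By Lemma~\ref{clique}(ii) and (\ref{sparse}), this has probability at most $l\cdot n^3\cdot n\delta\le n^4N^{-1/3}$. Hence by Lemma~\ref{clique}(i)
$$
w(C)\le s_l+n^4N^{2/3}.
$$

The number of vertices of $G$ over $C$ is a sum of $N$ independent $\{0,1\}$-valued variables, and its mean is $w(C)$. By Hoeffding's inequality~\cite{H}, such a sum exceeds its mean by more than $\tau$ with probability at most $\exp(-2\tau^2/N)$. For $\tau=n^3N^{2/3}$ this is $\exp(-2n^6N^{1/3})$. The number of choices of $l$ and $C_1,\dots,C_l$ is at most
$$
n|\mathcal F|^n\le n\exp(n^4N^{1/3}\ln n)<\exp(2n^6N^{1/3}).
$$
So for some outcome, every union of $l$ members of $\mathcal F$ carries at most $s_l+2n^4N^{2/3}$ vertices, for all $l\le n$. Each independent set of $W_n$ lies in a member of $\mathcal F$, and the second bound follows.
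\end{proof}

The next statement is in the spirit of Khovanskii's theorem on lattice points lying deep inside the cone of a semigroup~\cite{Kh}. Here the correction can be made explicitly with cliques.

\begin{theorem}\label{exact}
Let $a=(a_1,\dots,a_n)$ be a sequence of non-negative integers with sum $N$. If
$$
\Delta_{j,l,k}(a)\ge n^2E(n,N)\qquad\text{for all }0\le j<l<k\le n,
$$
then $a$ is realizable. In particular, the margin $3n^2\,n!$ suffices for all $N$.
\end{theorem}

\begin{proof}
Let $M=\lfloor E(n,N)\rfloor$ and $b_m=2M(n-m)$. Then $b_n=0$ and
$$
\Delta_{j,l,k}(b)\le b_1+\dots+b_n=Mn(n-1).
$$
Hence the integer sequence $a'=a-b$ is admissible, and its sum is at most $N$. Let $s'_l$ be its partial sums. By Theorem~\ref{approx} there is an $n$-colorable graph $G'$ such that the integers $e_l=\alpha_l(G')-s'_l$ satisfy
$$
0\le e_l\le M,\qquad e_0=e_n=0.
$$
The part of $a$ which is still missing is
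$$
c_m=a_m-a_m(G')=b_m-e_m+e_{m-1}.
$$
We have $c_n=e_{n-1}\ge0$, and for $m<n$
$$
c_m-c_{m+1}=2M+e_{m-1}-2e_m+e_{m+1}\ge0.
$$
By Example~\ref{cliques}, the sequence $c$ is realized by a graph $G''$. The disjoint union of $G'$ and $G''$ realizes $a$.
\end{proof}

\begin{remark}
Let $n$ be fixed. Among the admissible integer sequences with sum $N$, the realizable ones form a proportion $1-O(1/N)$.
\end{remark}

\begin{proof}
All non-increasing sequences of non-negative integers are admissible, and the number of those with sum $N$ is of order $N^{n-1}$. By Theorem~\ref{exact}, for a non-realizable admissible sequence one of the integers $k\Delta_{j,l,k}(a)$ takes one of boundedly many values. The coefficients of $a_l$ and $a_k$ in this linear form have opposite signs. So its value, the sum $N$ and the other $n-2$ terms determine $a$. This leaves $O(N^{n-2})$ sequences.
\end{proof}

\section{Obstructions near the boundary}\label{boundary}

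In view of Theorem~\ref{exact}, one might hope that the integer conditions (\ref{round}) describe the realizable sequences exactly. They do not.

\begin{theorem}\label{eight}
The sequence $(3,3,3,1,2,1,2,2)$ satisfies {\rm(\ref{round})} and is not realizable.
\end{theorem}

\begin{proof}
1. The partial sums are
$$
(s_1,\dots,s_8)=(3,6,9,10,12,13,15,17).
$$
Note that $s_l\ge2l+1$ for $l\ge1$. We write $T$ for the right-hand side of (\ref{round}) and put $i=l-j$.

Let $j=0$. Then $T=3l$ for $k\le3$, $T=2l+\min\{l,2\}$ for $k=4,5$, and $T=2l+1$ for $k\ge6$. In each case $T\le s_l$ for $l<k$.

Let $j=1$. Then $s_k-s_1\le2k$, so $T\le2(l-1)\le s_l-s_1$.

Let $j=2$. Then $s_k-s_2\le k+3$, so $T\le i+\min\{i,3\}$. For $i=1,\dots,5$ these bounds are $2,4,6,7,8$, while $s_l-s_2$ equals $3,4,6,7,9$.

Let $j\ge3$. Then $s_k-s_j\le k$, so $T\le i\le s_l-s_j$.

2. Suppose that a graph realizes the sequence. Since $\alpha_1=3$ and $\alpha_3=9$, it has three disjoint independent triples $A_1,A_2,A_3$. Let $A$ be their union. Let $B_1,\dots,B_8$ be disjoint independent sets of total size $17$. Since $\alpha_4=10$, each $B_h$ has at most one vertex outside $A$. Hence each has exactly one, and together they cover $A$.

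Two of the nine vertices of $A$ lie in the same $B_h$. We may assume that both belong to $A_1\cup A_2$. Then some five of the sets $B_h$ cover $A_1\cup A_2$. Together with $A_3$ they cover $9+5=14$ vertices, which contradicts $\alpha_6=13$.
\end{proof}

Prescribed values of the $\alpha_k$ can force much more structure. A {\em Steiner system} $S(2,t,v)$ consists of $v$ points and a family of $t$-element blocks such that every two points lie in exactly one block. Each point then lies in $r=(v-1)/(t-1)$ blocks, and there are $b=vr/t$ blocks. The existence problem for these systems is unsolved in general; see~\cite{CD}.

\begin{theorem}\label{steiner}
Let $t\ge2$ and $v$ be such that $r$ and $b$ are integers and $r>2t$. A Steiner system $S(2,t,v)$ exists if and only if there is a graph with
\begin{equation}\label{six}
\begin{gathered}
\alpha_1=r,\qquad\alpha_v=vr,\qquad\alpha_{v+1}=vr+1,\\
\alpha_{v+2r-4}\le vr+2r-3,\\
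\alpha_{b-1}=(b-1)(t+1),\qquad\alpha_b=b(t+1).
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Note that $r\ge5$ and $b>2v>2r$.

1. Suppose that a graph satisfies (\ref{six}). It has disjoint independent sets $A_1,\dots,A_v$ of size $r$; let $A$ be their union. By the last two equalities, it also has disjoint independent sets $B_1,\dots,B_b$ of size $t+1$. Since $\alpha_{v+1}=vr+1$, each $B_h$ has at least $t$ vertices in $A$. As $bt=vr$, each has exactly $t$, and the sets $B_h$ cover $A$.

For $p\ne q$, the set $A_p\cup A_q$ meets at least $2r-1$ of the $B_h$. Otherwise $2r-2$ of the $B_h$, together with the other $v-2$ sets $A_i$, would cover $vr+2r-2$ vertices.

Suppose that some $B_h$ has two vertices in $A_p$. Then $A_p$ meets at most $r-1$ of the sets $B_i$. By the previous paragraph, none of these sets meets another $A_q$. Their number is therefore $r/t\le r-2$, which again contradicts the previous paragraph.

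Thus the $b$ blocks $\{p:A_p\cap B_h\ne\emptyset\}$ have size $t$, and two points lie in at most one of them. Since $b\binom t2=\binom v2$, they form a Steiner system.

2. Conversely, take the bipartite incidence graph of a Steiner system and attach one pendant edge to each block. Let $G$ be the complement of the line graph of this graph. The maximal independent sets of $G$ are the sets of $r$ edges at a point and the sets of $t+1$ edges at a block. This gives the values of $\alpha_1$, $\alpha_v$ and $\alpha_b$, and the lower bounds for $\alpha_{v+1}$ and $\alpha_{b-1}$.

Let $e(Z,J)$ be the number of incidences between a set $Z$ of points and a set $J$ of blocks. If $|J|=|Z|+1$, then
\begin{equation}\label{inc}
e(Z,J)\le(|Z|+1)\min\{|Z|,t\}\le|Z|(t+1).
\end{equation}
To bound $\alpha_l$, we choose a set $X$ of points and a set $I$ of blocks with $|X|+|I|=l$. Let $Y$ be the set of the other points, and let $y=|Y|$. The number of covered edges is
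\begin{equation}\label{covered}
r(v-y)+|I|+e(Y,I).
\end{equation}

If $l=v+1$, then $|I|=y+1$. By (\ref{inc}), the number (\ref{covered}) is at most $vr+1+y(t+2-r)\le vr+1$.

If $l=b-1$, then the set $J$ of blocks outside $I$ has $|X|+1$ elements. By (\ref{inc}), there are $(t+1)|J|-e(X,J)\ge t+1$ uncovered edges.

If $l=v+2r-4$, then $|I|=y+2r-4$, and by (\ref{covered}) we have to show that
$$
e(Y,I)\le y(r-1)+1.
$$
This is clear for $y\le1$. For $y\ge2r-4$ we have $e(Y,I)\le t|I|\le2ty\le y(r-1)$. Finally, let $2\le y\le2r-5$. A block with $h$ points in $Y$ contributes $h\le1+\binom h2$ incidences, and each pair of points lies in only one block. Hence
$$
e(Y,I)\le|I|+\binom y2=y(r-1)+1-\frac{(y-2)(2r-5-y)}2\le y(r-1)+1.
$$
\end{proof}

We do not know whether (\ref{round}) is sufficient for $n=5,6,7$. Nor do we know whether the margin in Theorem~\ref{exact} can be replaced by a polynomial in $n$ alone.

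\section{Appendix: containers}

Here we prove the covering statement used in Theorem~\ref{approx}. It is a weighted form of the argument of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{cont}
For every $\delta>0$ there is a family $\mathcal F$ of at most $\exp(n^2\ln n/\delta)$ subsets of $V$ such that every independent set of $W_n$ lies in a member of $\mathcal F$, and every $C\in\mathcal F$ satisfies
\begin{equation}\label{sparse}
\sum_{x,y\in C\ \mathrm{adjacent}}\mu(x)\mu(y)\le n\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(x)$ be the set of neighbors of $x$. For $S\subset V$ we put
$$
A(S)=V\setminus\bigcup_{x\in S}\Gamma(x),\qquad
C(S)=\{x\in A(S):\ \mu(\Gamma(x)\cap A(S))\le\delta\}.
$$
Since $\mu(V)=n$, each $C(S)$ satisfies (\ref{sparse}). Let $\mathcal F$ consist of the sets $C(S)$ with $|S|\le n/\delta$. As $|V|+1\le3\,n!\le n^n$, we have
$$
|\mathcal F|\le(|V|+1)^{n/\delta}\le\exp(n^2\ln n/\delta).
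$$

Let $I$ be independent. Then $I\subset A(S)$ for every $S\subset I$. We start with $S=\emptyset$. As long as some $x\in I$ lies outside $C(S)$, we add it to $S$. Each step lowers $\mu(A(S))$ by more than $\delta$. So after at most $n/\delta$ steps we have $I\subset C(S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~O. Albertson and D.~M. Berman, {\em The chromatic difference sequence of a graph}, J. Combin. Theory Ser. B {\bf 29} (1980), 1--12.

\bibitem{AC} M.~O. Albertson and K.~L. Collins, {\em Homomorphisms of $3$-chromatic graphs}, Discrete Math. {\bf 54} (1985), 127--132.

\bibitem{CT} T.~Y. Chow and M.~G. Tiefenbruck, {\em The Latin tableau conjecture}, arXiv:2408.04086.

\bibitem{CD} C.~J. Colbourn and J.~H. Dinitz (eds.), {\em Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, 2007.

\bibitem{G} C. Greene, {\em Some partitions associated with a partially ordered set}, J. Combin. Theory Ser. A {\bf 20} (1976), 69--79.

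\bibitem{GK} C. Greene and D.~J. Kleitman, {\em The structure of Sperner $k$-families}, J. Combin. Theory Ser. A {\bf 20} (1976), 41--68.

\bibitem{H} W. Hoeffding, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{Kh} A.~G. Khovanskii, {\em Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. {\bf 26} (1992), 276--281.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, {\em On the number of graphs without $4$-cycles}, Discrete Math. {\bf 41} (1982), 167--172.

\bibitem{Kn} D.~E. Knuth, {\em Estimating the efficiency of backtrack programs}, Math. Comp. {\bf 29} (1975), 121--136.

\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey and M.~L. Fisher, {\em An analysis of approximations for maximizing submodular set functions. I}, Math. Programming {\bf 14} (1978), 265--294.

\bibitem{Z} H. Zhou, {\em The chromatic difference sequence of the Cartesian product of graphs}, Discrete Math. {\bf 90} (1991), 297--311.

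\end{thebibliography}

\end{document}
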